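\documentclass[leqno, 12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{corollary}[theorem]{\indent Corollary}
\newtheorem{proposition}[theorem]{\indent Proposition}
\newtheorem{fact}[theorem]{\indent Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent Definition}
\newtheorem{remark}[theorem]{\indent Remark}
\newtheorem{example}[theorem]{\indent Example}

\def\C{{\mathbf{C}}}
\def\R{{\mathbf{R}}}
\def\D{{\mathbf{D}}}
\def\PP{{\mathbf{P}}}
\def\x{{\mathbf{x}}}
\def\J{{\mathcal{J}}}
\def\LL{{\mathcal{L}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}

\title[Fujimoto's theorem on K\"ahler manifolds]{Fujimoto's theorem on complete K\"ahler manifolds}
\author{Claude}
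\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a nonconstant holomorphic map of a complete K\"ahler manifold into $\PP^n$, and suppose that the Ricci form is at least $-\rho$ times the pull-back of the Fubini--Study form, where $\rho\geq 1$. We prove that $f$ omits at most $n+1+\rho n(n+1)/2$ hyperplanes in general position. No assumption is made on the universal covering, and the coefficient of $\rho$, which is half of Fujimoto's, is optimal. We also prove the non-integrated defect relation with this constant on complete Riemann surfaces and, in any dimension, under a volume growth condition. In particular, the non-integrated defects of the Gauss map of a complete nonflat minimal surface in $\R^3$ sum to at most four.
\end{abstract}

\maketitle

\section*{Introduction}

Picard's theorem has a counterpart for minimal surfaces, in which completeness of the metric replaces the hypothesis on the conformal type. After the work of Osserman \cite{Os} and Xavier \cite{Xa}, Fujimoto \cite{Fu3} proved that the Gauss map of a complete nonflat minimal surface in $\R^3$ omits at most four values. In $\R^N$ the generalized Gauss map omits at most $N(N+1)/2$ hyperplanes in general position (Fujimoto \cite{Fu4}, Ru \cite{Ru}). The proofs use only that the metric is complete and that its curvature form is a fixed negative multiple of the pull-back of the Fubini--Study form. They rest on an auxiliary flat conformal metric, a tool special to complex dimension one.

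In higher dimension, Fujimoto \cite{Fu2} considered linearly nondegenerate meromorphic maps of a complete K\"ahler manifold $M$ into $\PP^n$ under a lower bound $(C_\rho)$ for the Ricci form. Assuming that the universal covering of $M$ is a ball, he proved that the non-integrated defects of hyperplanes in general position, and hence the number of omitted ones, add up to at most
\[
n+1+\rho\,n(n+1).
\]
This leaves two problems. The first is whether the hypothesis on the universal covering can be removed. It is retained in later extensions such as \cite{RS}. The second is to find the correct coefficient of $\rho$. For minimal surfaces the bound gives six in $\R^3$ and $N^2$ in $\R^N$ (see \cite{Fu1}), and the same factor two appears in the recent relation of Cai, Ru and Yang \cite{CRY}. Half of this coefficient is known to suffice for the smaller $H$-defects on Riemann surfaces \cite{Fu4}. Dong, Lv and Xuan \cite{DLX} have transferred that estimate to Gauss maps of pluriharmonic immersions, and to maps into curves when $M$ carries a suitable holomorphic fibration by curves. An abstract K\"ahler manifold comes with no such fibration. For integrated defects on complete K\"ahler manifolds, see Atsuji \cite{At}.

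In this paper we solve the first problem for omitted hyperplanes, with the optimal coefficient. We also obtain that coefficient in the full defect relation for two classes of manifolds. Section 1 contains definitions, known facts and two examples. One of them shows that Fujimoto's theorem fails without the ball if the bounded weight allowed in $(C_\rho)$ is kept. In dimension at least two we therefore use the unweighted condition $(R_\rho)$, which is the one that Gauss maps satisfy. In Section 2, we prove the non-integrated defect relation with half of Fujimoto's coefficient on all complete Riemann surfaces, and on complete K\"ahler manifolds whose volume grows at most like $e^{aR^2}$ (Theorem \ref{ThmB}). Section 3 contains the main result, a bound for the number of omitted hyperplanes on an arbitrary complete K\"ahler manifold (Theorem \ref{ThmA}). There the Wronskian is replaced by the determinant of the values of the map at nearby points, and the flat metric by a maximum principle on a space of paths. We do not know whether the volume condition can be removed from the full defect relation as well. In Section 4, we derive sharp non-integrated defect relations for Gauss maps (Corollaries \ref{Cor1} and \ref{Cor2}).

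\section{Preliminaries}

Let $(M,g)$ be a connected K\"ahler manifold of complex dimension $m$. We put $dd^c=(\sqrt{-1}/2\pi)\partial\bar\partial$ and $\Box=g^{a\bar b}\partial_a\partial_{\bar b}$, and normalize the Riemannian metric so that $\Delta=2\Box$. The Ricci form is $\Ric_g=-dd^c\log\det(g_{a\bar b})$. For a meromorphic map $f\colon M\to\PP^n$ with local reduced representation $F$, we set
\[
\Omega_f=dd^c\log\|F\|^2,\qquad e_f=\Box\log\|F\|^2.
\]

\begin{definition}
Let $\rho\geq0$. The map $f$ satisfies $(C_\rho)$ if there is a bounded continuous function $h\not\equiv0$ such that $\Ric_g+\rho\,\Omega_f+dd^c\log h^2\geq0$ as currents \cite{Fu2}. It satisfies $(R_\rho)$ if
\[
\Ric_g+\rho\,\Omega_f\geq0.
\]
\end{definition}

Both conditions are unchanged when $g$ is multiplied by a constant. Under $(R_\rho)$, the sum of the negative eigenvalues of the Ricci tensor is at least $-\rho e_f$. In particular,
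\begin{equation}\label{ric}
\Ric(X,X)\geq-\rho\,e_f|X|^2.
\end{equation}

\begin{definition}[cf.\ \cite{Fu1, Fu2}]
Let $H$ be a hyperplane not containing the image of $f$, and let $(f^*H)^{[\mu]}$ be the divisor $f^*H$ with multiplicities truncated at $\mu$. A number $\eta\geq0$ is \emph{admissible} if there is a locally integrable function $v\leq0$ such that
\begin{equation}\label{adm}
\eta\,\Omega_f+dd^cv\geq(f^*H)^{[\mu]}.
\end{equation}
The \emph{non-integrated defect} is $\delta_f^{[\mu]}(H)=1-\inf\eta$.
\end{definition}

Fujimoto also requires $e^v$ to be continuous, so our upper bounds apply to his defects. The defect is nonincreasing in $\mu$, and it equals one if $f$ omits $H$.

Nonzero linear forms $L_1,\dots,L_q$ on a space $V$ of dimension $k+1$ are in \emph{$n$-subgeneral position} if any $n+1$ of them span $V^*$. We write $\J$ for the family of index sets $J$ such that $(L_j)_{j\in J}$ is a basis of $V^*$.

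\begin{fact}[Nochka, see {\cite[Section 2.4]{Fu5}}]\label{Nochka}
If $L_1,\dots,L_q$ are in $n$-subgeneral position and $q>2n-k+1$, there are constants $\omega_j$ and $\theta$ such that:
\begin{enumerate}
\item[(i)] $0<\omega_j\leq\theta\leq1$ and $\theta\geq(k+1)/(2n-k+1)$;
\item[(ii)] $\sum_j\omega_j=k+1+\theta(q-2n+k-1)$;
\item[(iii)] if $a_1,\dots,a_q\geq0$ and at most $n$ of them are nonzero, then $\sum_j\omega_ja_j\leq\sum_{j\in J}a_j$ for some $J\in\J$.
\end{enumerate}
\end{fact}

By (iii), if at most $n$ of the $a_j\geq0$ exceed a constant $A\geq 0$, then
\begin{equation}\label{noch}
\sum_j\omega_ja_j\leq\sum_{j\in J}a_j+qA\quad\text{for some }J\in\J.
\end{equation}

Besides the Laplacian and volume comparison theorems, we use the following estimates.

\begin{fact}[\cite{CY}, \cite{Sa}]\label{Moser}
Let $M$ be complete, with Ricci curvature at least $-K$ on $B(x,4R)$. There are constants $C,a>0$, depending only on $m$, $K$ and $R$, with the following properties.
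\begin{enumerate}
\item[(i)] If $u>0$ is harmonic on $B(x,t)$ with $t\leq R$, then $|\nabla u|(x)\leq Cu(x)/t$.
\item[(ii)] If $u\geq0$ and $\Delta u\geq-u$ weakly on $B(x,2R)$, then $u(x)$ is at most $C$ times the mean of $u$ over $B(x,R)$.
\item[(iii)] If $u\geq0$ and $\Delta u\leq u$ weakly on $B(x,2R)$, then the mean of $u^a$ over $B(x,R)$ is at most $C\inf_{B(x,R)}u^a$.
\end{enumerate}
\end{fact}

We close this section with two examples which delimit our results.

\begin{example}[Extremal maps]\label{Ex1}
Let $\rho=b/d$ with integers $b\geq0$ and $d\geq1$. Choose $c_1,\dots,c_b\in\C\setminus\{0\}$ with distinct $d$-th powers. On $M=\C\setminus\{0,c_1,\dots,c_b\}$ the metric
\[
\frac{(1+|z|^{2d})^{\rho}}{|z|^2\prod_j|z-c_j|^2}\,|dz|^2
\]
is complete, and $f=z^d$ satisfies $(R_\rho)$. The values $0$ and $\infty$ are omitted. The function
\[
\log\Bigl|\frac{z^d-c_j^d}{z-c_j}\Bigr|^2-\Bigl(1-\frac1d\Bigr)\log(1+|z|^{2d})
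\]
is bounded above, so $\delta_f^{[1]}(c_j^d)\geq1/d$. The defects thus sum to at least $2+\rho$, and for $d=1$ exactly $2+\rho$ values are omitted. Products with $\C^{m-1}$ give examples in every dimension.
\end{example}

\begin{example}[The weight cannot be kept]\label{Ex2}
Let $\D$ be the unit disk and $M=\D\times\PP^1$, with coordinates $(z,w)$. Put $t=(1-|z|^2)^2|w|^2$. The potential $\log(1+t)-3\log(1-|z|^2)$ defines a K\"ahler metric on $M$. It dominates the pull-back of a Poincar\'e metric of $\D$, so it is complete. In these coordinates
\[
\det(g_{a\bar b})=(3+t)/(1+t)^3.
\]
Hence the norm $h$ of the holomorphic section $\partial_z\wedge\partial_w$ of $K_M^{-1}$ is bounded, and $\Ric_g+dd^c\log h^2\geq0$. The function $f=z$ therefore satisfies $(C_0)$, although it omits infinitely many values.
\end{example}

\section{A non-integrated defect relation with the optimal coefficient}

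\begin{theorem}\label{ThmB}
Let $M$ be a complete K\"ahler manifold and $f\colon M\to\PP^n$ a meromorphic map of rank $r\geq1$ whose image spans a linear subspace of dimension $k$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\dim M=1$ and $f$ satisfies $(C_\rho)$;
\item[(b)] $f$ satisfies $(R_\rho)$ and $\liminf_{R\to\infty}R^{-2}\log\vol B(o,R)<\infty$ for some $o\in M$.
\end{enumerate}
Put $\mu=k-r+1$. If $H_1,\dots,H_q$ are hyperplanes in general position, none containing the image of $f$, then
\begin{equation}\label{defect}
\sum_{j=1}^q\delta_f^{[\mu]}(H_j)\leq(2n-k+1)\Bigl(1+\frac{\rho\,\mu(\mu+1)}{2(k+1)}\Bigr).
\end{equation}
In particular, $\sum_j\delta_f^{[n]}(H_j)\leq n+1+\rho n(n+1)/2$ when $k=n$.
\end{theorem}

\begin{remark}
For $n=1$ the bound is $2+\rho$. By Example \ref{Ex1}, it is attained for every rational $\rho$ in every dimension.
\end{remark}

The proof needs two preparations. The first follows the negative curvature method of Ahlfors \cite{Ah} and Cowen--Griffiths \cite{CG}. We regard the generalized Wronskians of \cite{Vi, Fu2} as holomorphic tensors, so that only the Ricci curvature of $M$ enters. Completeness is not used.

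\begin{proposition}\label{PropU}
Let $M$ be any K\"ahler manifold, and let $f$, $H_j$, $k$ and $\mu$ be as above. If $f$ satisfies $(R_\rho)$ and \eqref{defect} fails, there are a constant $\kappa>0$ and a subharmonic function $U\not\equiv-\infty$ on $M$ with
\[
\Box U\geq\kappa\,e_f+e^U
\]
in the sense of distributions.
\end{proposition}

\begin{proof}
Let $V$ be the span of the values of $F$, and let $L_j\in V^*$ be a unit form defining $H_j\cap\PP(V)$. Put
\[
F_j=L_j(F),\quad\phi_j=|F_j|^2/\|F\|^2\leq1,\quad\Phi=\prod_j\phi_j,\quad l=\mu(\mu+1)/2.
\]
Choose $\eta_j$ and $v_j$ as in \eqref{adm} so that $\sum(1-\eta_j)$ exceeds the right side of \eqref{defect}. Then $q>2n-k+1$, and Fact \ref{Nochka} gives
\[
\gamma:=\sum_j\omega_j(1-\eta_j)-k-1\geq\theta\Bigl(\sum_j(1-\eta_j)-(2n-k+1)\Bigr)>\rho l.
\]

\emph{Wronskian tensors.} Let $E_p(x)\subset V$ be the span of the derivatives of $F$ of order at most $p$ at $x$, and let $n_p$ be its generic dimension. Then $n_0=1$ and $n_1=r+1$. If $n_p=n_{p+1}$, then $E_p$ is generically constant and so equals $V$. Hence the $n_p$ increase strictly until $n_s=k+1$, and $s\leq\mu$. Put $r_p=n_p-n_{p-1}$. Let $M_0$ be the set where every $E_p$ has dimension $n_p$ and no $F_j$ vanishes. Its complement is a proper analytic subset.

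On $M_0$, differentiation of $F$ defines surjective bundle maps $D_p\colon S^pTM\to E_p/E_{p-1}$. Thus
\[
W_p=F\wedge\Lambda^{r_1}D_1\wedge\dots\wedge\Lambda^{r_p}D_p
\]
is a nowhere vanishing holomorphic section of $T_p\otimes\det E_p$, where $T_p=\bigotimes_{i=1}^p\Lambda^{r_i}(S^iTM)^*$. Its coordinate components are wedge products of $n_p$ derivatives of $F$, so it extends holomorphically across $M\setminus M_0$. Replacing $F$ by $uF$ multiplies $W_p$ by $u^{n_p}$.

If $\tau$ is a nowhere vanishing local holomorphic section of $T_p$, Bochner's formula bounds $\Box\log|\tau|^2$ below by the least eigenvalue of the Ricci tensor acting on $T_p$ as a derivation. The factor $\Lambda^rT^*M$ contributes at least $-\rho e_f$, and the $i$-th factor at least $-ir_i\rho e_f$. Since $r_i\geq1$ and $\sum_{i\geq2}r_i=\mu-1$, we have $1+\sum_{i\geq2}ir_i\leq l$. Therefore
\begin{equation}\label{boch}
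\Box\log|\tau|^2\geq-\rho l\,e_f.
\end{equation}

\emph{Logarithmic metrics.} For $J\in\J$, give $M_0\times V$ the metric $|x|_J^2=\sum_{j\in J}|L_j(x)|^2/\phi_j$. Let $b_{J,p}$ be the Hilbert--Schmidt norm of the second fundamental form of $E_p$ for this metric, and put $w_{J,p}=|W_p|_J^2/\|F\|^{2n_p}$. In the holomorphic trivialization $x\mapsto(L_j(x)/F_j)_{j\in J}$, the metric is $\|F\|^2$ times the standard one. Together with \eqref{boch}, this gives
\begin{equation}\label{wlow}
\Box\log w_{J,p}\geq b_{J,p}^2-\rho l\,e_f.
\end{equation}
It also shows that $w_{J,p}\prod_{j\in J}|F_j|^2$ is locally bounded on $M$.

Set $Q=\sum_{J,\,p<s}b_{J,p}^2+\sum_j|\partial\log\phi_j|^2$. Differentiation in the above trivialization differs from ordinary differentiation by the diagonal matrix $(\partial\log\phi_j)_{j\in J}$ plus a scalar. So the map $TM\otimes(E_p/E_{p-1})\to V/E_p$ induced by ordinary differentiation has $J$-norm at most $CQ^{1/2}$. Since $D_{p+1}$ is obtained by composing $D_p$ with this map, we get
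\begin{equation}\label{wup}
w_{J,p}\leq CQ^{d_p},\qquad d_p=\sum_{i=1}^pir_i.
\end{equation}

\emph{The main term.} Consider the globally defined function
\[
u_0=\log\frac{|W_s|^2}{\|F\|^{2(k+1)}}+\sum_j\omega_j(v_j-\log\phi_j).
\]
By \eqref{adm} and \eqref{boch}, $\Box u_0\geq(\gamma-\rho l)e_f$ on $M_0$. At each point, all but at most $n$ of the $\phi_j$ exceed a fixed positive constant. Hence \eqref{noch} and \eqref{wup} give
\[
u_0\leq\max_J\log w_{J,s}+C\leq d_s\log Q+C.
\]
Next, let $\varphi_j$ be a local equation of $(f^*H_j)^{[\mu]}$. By \eqref{adm}, $P_j=v_j+\eta_j\log\|F\|^2-\log|\varphi_j|^2$ is plurisubharmonic, and
\[
u_0=\log\frac{|W_s|^2}{\prod_j|F_j/\varphi_j|^{2\omega_j}}+\sum_j\omega_jP_j+\gamma\log\|F\|^2.
\]
Suppose that $F_j$ vanishes to order $\nu_j$ along an irreducible hypersurface. For every $J\in\J$, each component of $W_s$ is a constant multiple of a determinant $\det(\partial^{\alpha_i}F_j)_{j\in J}$ with $|\alpha_i|\leq\mu$. It therefore vanishes to order at least $\sum_{j\in J}(\nu_j-\mu)_+$, and so to order at least $\sum_j\omega_j(\nu_j-\mu)_+$ by Fact \ref{Nochka} (iii). Consequently $u_0-\gamma\log\|F\|^2$ is locally bounded above on $M$.

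\emph{Conclusion.} Let $N=s\cdot\#\J$ and define
\[
u=u_0+\varepsilon\sum_{J,\,p<s}\log(\Phi w_{J,p})+\sum_j\phi_j^t,\qquad d=d_s+\varepsilon\sum_{J,\,p<s}d_p.
\]
Choose $\varepsilon>0$ and then $t>0$ so small that $td\leq\varepsilon N$ and
\[
\kappa':=\gamma-\rho l-\varepsilon N(q+\rho l)-qt>0.
\]
Locally $u\leq C+(\gamma-\varepsilon Nq)\log\|F\|^2$, so $u$ is locally bounded above on $M$. On $M_0$ we have $\Box\log\phi_j=-e_f$, and hence
\[
\Box\phi_j^t\geq t^2\phi_j^t|\partial\log\phi_j|^2-te_f.
\]
Combining this with \eqref{wlow} and \eqref{wup}, we obtain on $M_0$
\[
\Box u\geq\kappa'e_f+c\,\Phi^tQ,\qquad u\leq d\log(\Phi^tQ)+C,
\]
with $c>0$. Thus $U=u/d+\text{const}$ satisfies the required inequality on $M_0$. Being locally bounded above, $U$ extends subharmonically across the analytic set $M\setminus M_0$. That set has measure zero, so the inequality holds on $M$.
\end{proof}

The second preparation accounts for the gain of the factor two on Riemann surfaces. For harmonic $\psi$ it is the flat metric argument of Osserman and Fujimoto \cite{Os, Fu3}. For general $\psi$ we use distance comparison in nonnegative curvature, as in the three-circle theorem of \cite{Li}.

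\begin{lemma}\label{LemC}
Let $0\leq c<1$, and let $\psi\not\equiv-\infty$ be subharmonic on $\D$. A smooth metric $\lambda|dz|$ on $\D$ with $\lambda e^\psi\leq(1-|z|^2)^{-c}$ is not complete.
\end{lemma}

\begin{proof}
Fix $z_0$ with $\psi(z_0)>-\infty$, and let $|z_0|<t<1$. Mollification gives a smooth subharmonic $\tilde\psi\geq\psi$ near $\{|z|\leq t\}$ with $\lambda e^{\tilde\psi}\leq2(1-|z|^2)^{-c}$. Put $\tau=e^{-\tilde\psi/(1-c)}$. The metric $\tau|dz|$ has nonnegative curvature. Let $d(z)$ be the distance from $z$ to $\{|z|=t\}$ in this metric. We claim that
\begin{equation}\label{dist}
d(a)\leq\tau(a)(1-|a|^2)\qquad(|a|<t).
\end{equation}
Let $T$ map $\{|z|<t\}$ conformally onto $\D$ with $T(a)=0$, so that $|T'(a)|\geq1/(1-|a|^2)$. Let $\varrho$ be the $\tau$-distance from $a$. By Laplacian comparison, $\log(\varrho/|T|)$ is superharmonic on $\{0<\varrho<d(a)\}$. It extends continuously, hence superharmonically, to $a$ with value $\log(\tau(a)/|T'(a)|)$. On $\{\varrho=d(a)\}$ it is at least $\log d(a)$. The minimum principle gives \eqref{dist}.

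It follows that $\lambda/\tau\leq2(\tau(1-|z|^2))^{-c}\leq2d^{-c}$. So a shortest $\tau$-geodesic from $z_0$ to $\{|z|=t\}$ has $\lambda$-length at most
\[
\frac{2d(z_0)^{1-c}}{1-c}\leq\frac{2e^{-\psi(z_0)}}{1-c}.
\]
This bound is independent of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Suppose that \eqref{defect} fails.

(a) Admissible data can be pulled back and restricted to open sets. Passing to the universal covering, and deleting a point if it is $\PP^1$, we may assume that $M=\C$, or that $M=\D$ with a complete metric $\lambda|dz|$. Choose a global reduced representation $F$. The auxiliary metric $g'_{1\bar1}=\|F\|^{2\rho}$ satisfies $(R_\rho)$, so Proposition \ref{PropU} applies to it. With the resulting $U$ and $\kappa$, the function $\psi_1=U-\kappa\log\|F\|^2$ is subharmonic, and $w=U+\rho\log\|F\|^2$ satisfies $w_{z\bar z}\geq e^w$. By Jensen's inequality, the mollifications of $w$ satisfy the same inequality. The Ahlfors--Schwarz lemma now excludes $M=\C$, and on $\D$ it gives
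\[
e^{\psi_1}\|F\|^{2(\rho+\kappa)}\leq2(1-|z|^2)^{-2}.
\]
We may assume $|h|\leq1$. By $(C_\rho)$, $\psi_0=\log(h^2\|F\|^{2\rho}/\lambda^2)$ is subharmonic. With $c=\rho/(\rho+\kappa)<1$, we get
\[
\lambda^2e^{\psi_0+c\psi_1}\leq2^c(1-|z|^2)^{-2c}.
\]
This contradicts Lemma \ref{LemC}.

(b) We use an integral estimate of the kind found in \cite{PRS}. Take $a>0$ and radii $R\to\infty$ with $\vol B(o,R)\leq e^{aR^2}$. Let $u\geq0$ be locally bounded with $\Delta u\geq u^2$. Let $\zeta$ be a cut-off function which equals $1$ on $B(o,R/2)$, vanishes outside $B(o,R)$ and has $|\nabla\zeta|\leq2/R$. Testing with $\zeta^{2p+2}u^{p-1}$, where $p\geq2$, gives
\[
\int(\zeta^2u)^{p+1}\leq\frac{(p+1)^2}{p-1}\int(\zeta^2u)^p|\nabla\zeta|^2.
\]
By H\"older's inequality, $\|\zeta^2u\|_{p+1}\leq20pR^{-2}(\vol B(o,R))^{1/(p+1)}$. Taking $p=R^2\to\infty$, we find $u\leq20e^a$.

Now let $U$ be given by Proposition \ref{PropU}. Kato's inequality gives $\Delta e^{bU}\geq be^{(b+1)U}$ for $b>0$. The case $u=e^U$ shows that $U^*=\sup U$ is finite. For $b\geq1$, the function $u=be^{U^*}e^{b(U-U^*)}$ also satisfies $\Delta u\geq u^2$. Hence $be^{U^*}\leq20e^a$ for all $b\geq1$, which is absurd.
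\end{proof}

\section{The maximal number of omitted hyperplanes on an arbitrary complete K\"ahler manifold}

We now drop all assumptions on the growth of $M$.

\begin{theorem}\label{ThmA}
Let $M$ be a complete K\"ahler manifold and $f\colon M\to\PP^n$ a nonconstant holomorphic map satisfying $(R_\rho)$. If $f$ omits $q$ hyperplanes in general position, then
\begin{equation}\label{picard}
q\leq\max_{1\leq k\leq n}(2n-k+1)\Bigl(1+\frac{\rho k}2\Bigr).
\end{equation}
In particular, $q\leq n+1+\rho n(n+1)/2$ when $\rho\geq1$.
\end{theorem}

The last assertion holds because the $k$-th term in \eqref{picard} exceeds the preceding one by $\rho(n-k+1)-1$.

\begin{remark}
The bound is attained for $n=1$ and every integer $\rho$ by Example \ref{Ex1}. For $\rho=1$ and $n\geq2$ it is attained by Gauss maps of complete minimal surfaces in $\R^{n+1}$ (see \cite{Fu5} and \cite{Ka}). Products with $\C^{m-1}$ give sharp examples in every dimension $m$.
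\end{remark}

We first rescale at points where $e_f$ is almost maximal, as in \cite{OR, Ro}. The rescaled manifolds may collapse, and the rank of $f$ may drop in the limit, so the tensors of Section 2 give no information. We shall therefore take limits only of numerical quantities. Three lemmas are needed.

Let $L_1,\dots,L_q$ be unit linear forms on $\C^{n+1}$ defining the omitted hyperplanes, and put
\[
\phi_j=|L_j(F)|^2/\|F\|^2,\qquad y_j=1-\log\phi_j\geq1.
\]
Then $\Box y_j=e_f$.

\begin{lemma}\label{LemR}
There are a subspace $V\subset\C^{n+1}$ of dimension $k+1\geq2$, constants $R_0$ and $C$, constant multiples $g_i$ of $g$, and points $o_i\in M$ $(i=1,2,\dots)$ with the following properties. Number the forms so that $L_1,\dots,L_{q'}$ are those which do not vanish identically on $V$. Let $\pi$ be the orthogonal projection onto $V$, put $v=\pi F/\|F\|$, and let $B(R)$ be the closed $g_i$-ball of radius $R$ about $o_i$. Then, with respect to $g_i$:
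\begin{enumerate}
\item[(i)] $e_f\leq4$ on $B(3e^i)$;
\item[(ii)] $y_j(o_i)\leq C$, and $|\nabla y_j|\leq Cy_j$ on $B(2e^i)$, for $j\leq q'$;
\item[(iii)] $1/2\leq|v|\leq1$ and $|L_j(v)|^2\leq4\phi_j$ on $B(2e^i)$, for $j\leq q'$;
\item[(iv)] $\max_{B(R_0)}|L(v)|\geq1/C$ for every unit form $L\in V^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i$ there is a point $o_i$ with $e_f(o_i)>0$ such that $e_f\leq4e_f(o_i)$ within distance $i\,e_f(o_i)^{-1/2}$ of $o_i$. Otherwise we could construct a Cauchy sequence along which $e_f\to\infty$. For $g_i=e_f(o_i)g$ we have $e_f(o_i)=1$ and $e_f\leq4$ on $B(i)$. On this ball $f$ is uniformly Lipschitz and $\Ric\geq-4\rho$.

Let $x\in B(i-1)$, and choose a unit form $L$ with $|L(F)|=\|F\|$ at $x$. The function $1+\log|L(F)/L_j(F)|^2$ is positive and harmonic on a ball of fixed radius about $x$. It agrees with $y_j$ to first order at $x$. So Fact \ref{Moser} (i) gives $|\nabla y_j|\leq Cy_j$ on $B(i-1)$.

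Along a subsequence, the seminorms $L\mapsto\max_{B(R)}|L(F)|/\|F\|$ converge for every integer $R\geq1$, uniformly on unit forms. The null spaces of the limits decrease with $R$, so they are constant from some $R_0$ on. Let $V$ be the common kernel of the forms in this null space. Then (iv) holds for large $i$, and $\|F-\pi F\|/\|F\|\to0$ uniformly on each fixed ball $B(R)$. If $\dim V=1$, then Fact \ref{Moser} (i), applied to affine coordinates of $f$, would give $e_f(o_i)\to0$. Hence $\dim V\geq2$.

For $j\leq q'$, the minimum of $y_j$ on $B(R_0)$ is bounded. By the gradient bound, $y_j$ is bounded on each $B(R)$ independently of $i$. Thus (i)--(iii) hold on any fixed ball once $i$ is large. Passing to a sufficiently sparse subsequence and relabelling it gives the stated radii.
\end{proof}

The next lemma describes the variation by parallel fields familiar from coupling arguments \cite{Ke, AC}. Let $\gamma\colon[0,1]\to M$ be a path with finite energy $E(\gamma)=\int_0^1|\gamma'|^2dt$. Extend $X\in T_{\gamma(0)}M$ to a parallel field along $\gamma$, and put $\gamma^X(t)=\exp_{\gamma(t)}X(t)$. If $\Psi$ is a function of one or several paths with the same initial point, we denote by $\LL\Psi$ the Euclidean Laplacian at $X=0$ of $X\mapsto\Psi(\gamma^X)$.

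\begin{lemma}\label{LemP}
\begin{enumerate}
\item[(i)] $\LL\,u(\gamma(t))=\Delta u(\gamma(t))$ for smooth $u$.
\item[(ii)] $X=0$ is a critical point of $E(\gamma^X)$, and $\LL E\leq2\rho\int_0^1e_f|\gamma'|^2dt$.
\item[(iii)] If $x_0,\dots,x_p$ are marked points on the paths and $u$ is smooth near $(x_0,\dots,x_p)\in M^{p+1}$, then $\LL u$ is a sum of $m$ values of the Levi form of $u$, at vectors whose length depends only on $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curves $\tau\mapsto\gamma^{\tau X}(t)$ are geodesics, and parallel transport is isometric and complex linear. This proves (i) and (iii). Along such a geodesic, $\partial_t\gamma^{\tau X}$ is a Jacobi field with initial value $\gamma'$ and initial derivative zero. Its squared norm is
\[
|\gamma'|^2-\tau^2R(X,\gamma',\gamma',X)+O(\tau^3|\gamma'|^2).
\]
Hence $\LL E=-2\int\Ric(\gamma',\gamma')\,dt$, and (ii) follows from \eqref{ric}.
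\end{proof}

From now on we use the metric $g_i$ of Lemma \ref{LemR} and put $\delta=1/i$. Constants do not depend on $i$. Fix a number $\beta>k(k+1)/2$. For a tuple $\x=(x_0,\dots,x_p)$ of points we put
\[
\xi(\x)=v(x_0)\wedge\dots\wedge v(x_p),\quad s(\x)=\sum_ad(x_0,x_a),\quad\Theta(\x)=\frac{|\xi(\x)|}{(1+s(\x)/\delta)^\beta}.
\]
The following lemma takes the place of the nonvanishing of the Wronskian.

\begin{lemma}\label{LemW}
There are $R>0$ and $\alpha<\beta$ such that, for infinitely many $i$, some tuple $\x=(x_0,\dots,x_k)$ in $B(R)$ satisfies $\Theta(\x)\geq\delta^\alpha$.
\end{lemma}

\begin{proof}
Let $\Theta_p(R)$ be the maximum of $\Theta$ over $B(R)^{p+1}$. We restrict $i$ to an infinite set along which
\[
\alpha_p(R)=\lim\frac{\log\Theta_p(R)}{\log\delta}\in[0,\infty]
\]
exists for all $p\leq k$ and all integers $R\geq R_0$. Put $\alpha_p=\inf_R\alpha_p(R)$. Clearly $\alpha_0=0$. By Lemma \ref{LemR} (iv), the point $[v]\in\PP(V)$ moves a definite distance along some minimizing geodesic issuing from $o_i$ in $B(R_0)$. Dividing this geodesic into $O(1/\delta)$ pieces of length at most $\delta$ shows that $\alpha_1\leq1$. We shall prove that
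\begin{equation}\label{convex}
\alpha_{p+1}-\alpha_p\leq\alpha_p-\alpha_{p-1}+1\qquad(1\leq p<k).
\end{equation}
This gives $\alpha_k\leq k(k+1)/2<\beta$, and hence the lemma.

Suppose that \eqref{convex} first fails at $p$. Then $\alpha_{p-1}$ is finite and $\alpha_p\leq p(p+1)/2$. Choose $\varepsilon>0$ with
\[
\alpha_p+2\varepsilon<\beta,\qquad\alpha_{p+1}>2\alpha_p-\alpha_{p-1}+1+6\varepsilon.
\]
There is an integer $R\geq R_0$ such that, for large $i$, some $\x^*\in B(R)^{p+1}$ has $\Theta(\x^*)\geq\delta^{\alpha_p+\varepsilon}$. Since $p<k$, there is a unit form $L\in V^*$ which vanishes at every $v(x_a^*)$. When $\xi(\x)\neq0$, let $\vartheta(\x)$ be the squared norm of the restriction of $L$ to the span of the $v(x_a)$. Define
\[
\Psi(\x)=\frac{\log\Theta(\x)}{\log(1/\delta)}+\alpha_p+2\varepsilon-\delta^{-\varepsilon}\vartheta(\x),
\]
with $\Psi=-\infty$ where $\xi=0$. For $x\in B(R+2)$, let $U(x)$ be the maximum of $\max(\Psi,0)$ over the tuples in $B(R+3)$ with $x_0=x$. This function is continuous. Since $\vartheta(\x)\geq|L(v(x_0))|^2$, we have
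\begin{equation}\label{Uprop}
0\leq U\leq\beta,\qquad U(x_0^*)\geq\varepsilon,\qquad U=0\ \text{ where }\ |L(v)|^2\geq\beta\delta^\varepsilon.
\end{equation}

We claim that $\Delta U\geq-o(1)$ in the interior of $B(R+2)$ as $i\to\infty$. Let $\x$ be one of the above tuples, with $\Psi(\x)>0$. Then $\Theta(\x)\geq\delta^{\alpha_p+2\varepsilon}$. Hence $s=s(\x)=o(1)$, and the $\delta$-balls about the $x_a$ lie in the interior of $B(R+3)$.

We first estimate the differential at $\x$ of the holomorphic map $[\xi]$ into the Grassmannian. Let $\perp$ denote projection onto the orthogonal complement of the span of $v(x_0),\dots,v(x_p)$. On the $\delta$-ball about $x_a$, choose a holomorphic multiple $\tilde v$ of $v$ with $|v|\leq|\tilde v|\leq2|v|$. Then $\tilde v^\perp$ is holomorphic. Since $s(\x,y)\leq2s+\delta$ for $y$ in this ball,
\[
|\tilde v^\perp(y)|\leq\frac{2|\xi(\x,y)|}{|\xi(\x)|}\leq\frac{C\,\Theta_{p+1}(R+3)}{\Theta(\x)}.
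\]
By Fact \ref{Moser} (i), $|\nabla\tilde v^\perp|(x_a)$ is at most $C/\delta$ times the right side. The derivative of $[\xi]$ with respect to $x_a$ is at most $C|\nabla\tilde v^\perp|\,|\xi(\x')|/|\xi(\x)|$, where $\x'$ is $\x$ with $x_a$ deleted. As $s(\x')\leq ps$, we obtain for large $i$
\[
|d[\xi]|\leq\frac{C\,\Theta_{p-1}(R+3)\,\Theta_{p+1}(R+3)}{\delta\,\Theta(\x)^2}\leq C\delta^\varepsilon.
\]
In the last step we used $\Theta_{p-1}(R+3)\leq\delta^{\alpha_{p-1}-\varepsilon}$ and the choice of $\varepsilon$.

Now join $x_0$ to each $x_a$ by a minimizing geodesic $\gamma_a$, and vary these paths as in Lemma \ref{LemP}. The function $\vartheta$ is a smooth function of $[\xi]$, with bounds independent of $L$, so $|\LL\vartheta|\leq C\delta^{2\varepsilon}$. The function $\log|\xi|^2$ is plurisubharmonic up to the term $-\sum_a\log\|F(x_a)\|^2$, so $\LL\log|\xi|\geq-C$. Finally, $s$ is bounded above by $\tilde s=\sum_aE(\gamma_a)^{1/2}$, with equality at $X=0$. Constant paths stay constant, so $\tilde s$ is smooth near $X=0$. Its gradient vanishes there and $\LL\tilde s\leq4\rho s$. Replacing $s$ by $\tilde s$, we obtain a smooth function $\tilde\Psi\leq\Psi$ of $X$, equal to $\Psi$ at $X=0$, with
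\[
\LL\tilde\Psi\geq-\frac{C}{\log(1/\delta)}-C\delta^\varepsilon=:-\tau_i.
\]
It follows that a smooth function touching $U$ from above at a point where $U>0$ has Laplacian at least $-\tau_i$ there. The same is trivially true where $U=0$. Thus $\Delta U\geq-\tau_i$ in the viscosity sense, and hence weakly \cite{Is}. This proves the claim.

On the other hand, $u=-\log|L(v)|^2$ is nonnegative and satisfies $\Delta u\leq2e_f\leq8$. By Lemma \ref{LemR} (iv), $\inf_{B(R_0)}u\leq C$. Fact \ref{Moser} (iii), applied to $u+8$, shows that the set $\{|L(v)|^2<\beta\delta^\varepsilon\}$ occupies a fraction $o(1)$ of the volume of $B(R+1)$. By volume comparison and \eqref{Uprop}, the mean of $U$ over the unit ball about $x_0^*$ tends to zero. Fact \ref{Moser} (ii), applied to $U+\tau_i$, now gives $U(x_0^*)\to0$. This contradicts \eqref{Uprop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
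Suppose that \eqref{picard} fails, and apply Lemma \ref{LemR}. Put $n'=n-(q-q')$. Then $n'\geq k$, the restrictions of $L_1,\dots,L_{q'}$ to $V$ are in $n'$-subgeneral position, and
\[
q'>(2n'-k+1)(1+\rho k/2).
\]
In what follows $j$ runs from $1$ to $q'$. The weights of Fact \ref{Nochka} satisfy $\sum\omega_j-k-1>\rho k(k+1)/2$. We can therefore choose $\beta>k(k+1)/2$ and $0<\varepsilon<1$ with
\begin{equation}\label{gap}
\kappa:=(1-\varepsilon)\sum_j\omega_j-k-1>\rho\beta.
\end{equation}
Normalize $F$ globally by $L_1(F)=1$, so that $\log\|F\|^2=y_1-1$. Put
\[
w=(1-\varepsilon)\sum_j\omega_jy_j-(k+1)y_1,\qquad P=e^{-3i/2}d(o_i,\cdot)^2.
\]
Then $\Delta w=2\kappa e_f$. Also $\Delta P\leq Ce^{-i/2}$ on $B(e^i)$, in the sense of upper barriers.

Consider paths $\gamma$ with $\gamma(0)\in B(e^i)$ and $E=E(\gamma)\leq E_0$, together with marked points $x_a=\gamma(t_a)$, where $t_0,\dots,t_k\in[0,1]$ are arbitrary. The constant $E_0\leq1$ will be fixed below. Define
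\begin{align*}
\Psi_0&=\log|\pi F(x_0)\wedge\dots\wedge\pi F(x_k)|^2+\int_0^1w(\gamma(t))\,dt,\\
\Psi&=\Psi_0-\beta\log(E+\delta^2)-P(\gamma(0)).
\end{align*}

\emph{An upper bound.} Put $Y=\sum_jy_j(\gamma(0))$. By Lemma \ref{LemR} (ii), each $y_j$ oscillates by at most $CE^{1/2}Y$ along $\gamma$. Hence
\begin{equation}\label{psi0}
\Psi_0=\log|\xi(\x)|^2+(1-\varepsilon)\sum_j\omega_jy_j(\gamma(0))+O(1+E^{1/2}Y).
\end{equation}
By Lemma \ref{LemR} (iii) and subgeneral position, at most $n'$ of the numbers $y_j(\gamma(0))$ exceed a fixed constant. Choose $J$ for these numbers as in \eqref{noch}. Computing the determinant $\xi(\x)$ in the basis dual to $(L_j)_{j\in J}$, we get
\[
|\xi(\x)|^2\leq C\prod_{j\in J}\max_a|L_j(v(x_a))|^2\leq C\prod_{j\in J}\max_a\phi_j(x_a).
\]
Thus $\Psi_0\leq C-\varepsilon\sum_j\omega_jy_j(\gamma(0))+CE^{1/2}Y$. Fixing $E_0$ small enough, we obtain a constant $c>0$ with
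\begin{equation}\label{upper}
\Psi\leq C-cY-\beta\log(E+\delta^2)-P(\gamma(0)).
\end{equation}

\emph{The maximum.} Take $i$, $\x$ and $\alpha<\beta$ from Lemma \ref{LemW}. Then $s(\x)=o(1)$, and the points of $\x$ lie on a path starting at $x_0$ with $E\leq4s(\x)^2$. For this path $Y$ and $P$ are bounded, so \eqref{psi0} gives
\begin{equation}\label{lower}
\sup\Psi\geq2(\beta-\alpha)\log(1/\delta)-C.
\end{equation}
The supremum is attained, by the Arzel\`a--Ascoli theorem and the lower semicontinuity of energy. Let $\gamma$ and $\x$ now denote a maximizer. From \eqref{upper} and \eqref{lower} we get
\[
E\leq C\delta^{2(\beta-\alpha)/\beta},\qquad Y+P(\gamma(0))\leq C\log(1/\delta).
\]
For large $i$ it follows that $E<E_0$ and that $\gamma(0)$ lies in the interior of $B(e^i)$. Moreover,
\begin{equation}\label{osc}
\osc_\gamma w\leq CE^{1/2}Y=o(1).
\end{equation}
From \eqref{psi0} and \eqref{lower} we also get $|\xi(\x)|^2\geq\delta^C$. Since $k\geq1$, the number $|\xi(\x)|$ is at most a constant times the length of $f\circ\gamma$. By the Cauchy--Schwarz inequality, after enlarging $C$,
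\begin{equation}\label{energy}
\int_0^1e_f(\gamma(t))\,dt\geq\delta^C.
\end{equation}

\emph{Variations.} We first reparametrize. Replace $\gamma$ by $\gamma\circ\sigma^{-1}$ and $t_a$ by $\sigma(t_a)$, where $\sigma$ is an increasing diffeomorphism of $[0,1]$. This fixes $\gamma(0)$ and the marked points. It changes $E$ into $\int|\gamma'|^2/\sigma'\,dt$ and $\int w\,dt$ into $\int w\sigma'\,dt$. The first variation at the identity vanishes, so $w+\beta|\gamma'|^2/(E+\delta^2)$ is constant almost everywhere along $\gamma$. Taking its mean and using \eqref{osc}, we find
\begin{equation}\label{speed}
\frac{\beta|\gamma'|^2}{E+\delta^2}\leq\beta+o(1)\quad\text{almost everywhere.}
\end{equation}
Next we apply the variation of Lemma \ref{LemP}, with $P$ replaced by a smooth upper barrier at $\gamma(0)$. The first term of $\Psi_0$ is pluriharmonic near $\x$, because $\dim V=k+1$. So it is annihilated by $\LL$. Using \eqref{speed}, we obtain
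\begin{align*}
0\geq\LL\Psi&\geq2\kappa\int_0^1e_f\,dt-2\rho\int_0^1e_f\,\frac{\beta|\gamma'|^2}{E+\delta^2}\,dt-Ce^{-i/2}\\
&\geq2\bigl(\kappa-\rho\beta-o(1)\bigr)\int_0^1e_f\,dt-Ce^{-i/2}.
\end{align*}
By \eqref{gap} and \eqref{energy}, the last expression is positive for large $i$, since $\delta=1/i$. This contradiction proves the theorem.
\end{proof}

The cases $n=1$ and $\rho=0$ read as follows.

\begin{corollary}
On a complete K\"ahler manifold, a nonconstant holomorphic map into $\PP^1$ satisfying $(R_\rho)$ omits at most $2+\rho$ values. If the Ricci curvature is nonnegative, then every holomorphic map into $\PP^n$ which omits $2n+1$ hyperplanes in general position is constant.
\end{corollary}

\section{Defect relations for the Gauss maps of complete minimal surfaces and complex submanifolds}

Let $X\colon M\to\R^N$ be a conformal minimal immersion of a Riemann surface. Its generalized Gauss map is $G=[\partial X/\partial z]\colon M\to\PP^{N-1}$, and $\Ric_g=-\Omega_G$. When $N=3$, the classical Gauss map $\nu\colon M\to\PP^1$ satisfies $\Ric_g=-2\Omega_\nu$. We note that
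\begin{equation}\label{max}
(2n-k+1)(k+2)\leq(n+1)(n+2)\qquad(1\leq k\leq n).
\end{equation}
Thus Theorem \ref{ThmB} (a) gives the following improvement of the bounds $N^2$ and six.

\begin{corollary}\label{Cor1}
Let $X$ be complete and nonflat. If $H_1,\dots,H_q$ are hyperplanes in general position, none containing $G(M)$, then
\[
\sum_j\delta_G^{[N-1]}(H_j)\leq\frac{N(N+1)}2.
\]
If $N=3$, then $\sum_{a\in\PP^1}\delta_\nu^{[1]}(a)\leq4$.
\end{corollary}

Both bounds are sharp, since they are attained by omitted hyperplanes and omitted values.

Next let $X\colon M\to\C^N$ be a holomorphic immersion of an $m$-dimensional manifold. Its Gauss map $G\colon M\to\PP^n$, where $n+1=\binom Nm$, is represented by $F=\partial_1X\wedge\dots\wedge\partial_mX$. Up to a constant factor $\det(g_{a\bar b})=\|F\|^2$, so $G$ satisfies $(R_1)$. For $H$-defects the following result is due to Dong, Lv and Xuan \cite{DLX}, and we use their device of restricting to a fibre.

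\begin{corollary}\label{Cor2}
Let $X$ be complete and $G$ nonconstant. If $H_1,\dots,H_q$ are hyperplanes in general position, none containing $G(M)$, then
\[
\sum_j\delta_G^{[n]}(H_j)\leq\frac{(n+1)(n+2)}2.
\]
\end{corollary}

\begin{proof}
For $m=1$ this follows from Theorem \ref{ThmB} (a) and \eqref{max}. Let $m\geq2$. Take admissible data $(\eta_j,v_j)$, with $v_j+\eta_j\log\|F\|^2$ plurisubharmonic. Choose a point $x$ and a linear map $A\colon\C^N\to\C^{m-1}$ such that $p=A\circ X$ is a submersion at $x$ and $dG$ does not vanish on $\ker dp_x$. These conditions are open in $x$. By Sard's theorem we may therefore also assume that $p(x)$ is a regular value, that $G(x)\notin H_j$, and that $v_j(x)>-\infty$ for all $j$.

The component $S$ of the fibre through $x$ is a complete curve. In local coordinates $(p_1,\dots,p_{m-1},z)$ along $S$,
\[
\det(g_{a\bar b})=g_{z\bar z}/|dp_1\wedge\dots\wedge dp_{m-1}|^2\geq c\,g_{z\bar z}
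\]
with a constant $c>0$, because $dp$ is bounded. Hence $\det(g_{a\bar b})|dz|^2$ is a complete metric on $S$ for which $G|_S$ satisfies $(R_1)$. The restriction to $S$ of $(G^*H_j)^{[n]}$ dominates $((G|_S)^*H_j)^{[n]}$, so each $\eta_j$ is admissible for $G|_S$. Theorem \ref{ThmB} (a) and \eqref{max} give $\sum_j(1-\eta_j)\leq(n+1)(n+2)/2$.
\end{proof}

\begin{thebibliography}{PRS}

\bibitem[Ah]{Ah} L. V. Ahlfors, The theory of meromorphic curves, Acta Soc. Sci. Fenn. Nova Ser. A {\bf 3} (1941), no. 4.

\bibitem[AC]{AC} B. Andrews and J. Clutterbuck, Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue, Anal. PDE {\bf 6} (2013).

\bibitem[At]{At} A. Atsuji, A second main theorem of Nevanlinna theory for meromorphic functions on complete K\"ahler manifolds, J. Math. Soc. Japan {\bf 60} (2008).

\bibitem[CRY]{CRY} Q. Cai, M. Ru and C.-J. Yang, A non-integrated defect relation for holomorphic maps into algebraic varieties, arXiv:2501.00827.

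\bibitem[CY]{CY} S. Y. Cheng and S. T. Yau, Differential equations on Riemannian manifolds and their geometric applications, Comm. Pure Appl. Math. {\bf 28} (1975).

\bibitem[CG]{CG} M. Cowen and P. Griffiths, Holomorphic curves and metrics of negative curvature, J. Analyse Math. {\bf 29} (1976).

\bibitem[DLX]{DLX} X. Dong, Y. Lv and Z. Xuan, Truncated $H$-defects for Gauss--Pl\"ucker maps of complete pluriharmonic immersions in $\R^n$, arXiv:2612.37115.

\bibitem[Fu1]{Fu1} H. Fujimoto, Value distribution of the Gauss maps of complete minimal surfaces in $\R^m$, J. Math. Soc. Japan {\bf 35} (1983).

\bibitem[Fu2]{Fu2} H. Fujimoto, Non-integrated defect relation for meromorphic maps of complete K\"ahler manifolds into $P^{N_1}(\C)\times\dots\times P^{N_k}(\C)$, Japan. J. Math. {\bf 11} (1985).

\bibitem[Fu3]{Fu3} H. Fujimoto, On the number of exceptional values of the Gauss maps of minimal surfaces, J. Math. Soc. Japan {\bf 40} (1988).

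\bibitem[Fu4]{Fu4} H. Fujimoto, Modified defect relations for the Gauss map of minimal surfaces, I, II, J. Differential Geom. {\bf 29} (1989), {\bf 31} (1990); III, Nagoya Math. J. {\bf 124} (1991).

\bibitem[Fu5]{Fu5} H. Fujimoto, Value Distribution Theory of the Gauss Map of Minimal Surfaces in $\R^m$, Aspects Math. E21, Vieweg, 1993.

\bibitem[Is]{Is} H. Ishii, On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions, Funkcial. Ekvac. {\bf 38} (1995).

\bibitem[Ka]{Ka} S. Katsuta, The Fujimoto conjecture via total positivity, arXiv:2605.26258.

\bibitem[Ke]{Ke} W. S. Kendall, Nonnegative Ricci curvature and the Brownian coupling property, Stochastics {\bf 19} (1986).

\bibitem[Li]{Li} G. Liu, Three-circle theorem and dimension estimate for holomorphic functions on K\"ahler manifolds, Duke Math. J. {\bf 165} (2016).

\bibitem[Os]{Os} R. Osserman, Proof of a conjecture of Nirenberg, Comm. Pure Appl. Math. {\bf 12} (1959).

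\bibitem[OR]{OR} R. Osserman and M. Ru, An estimate for the Gauss curvature of minimal surfaces in $\R^m$ whose Gauss map omits a set of hyperplanes, J. Differential Geom. {\bf 46} (1997).

\bibitem[PRS]{PRS} S. Pigola, M. Rigoli and A. G. Setti, Volume growth, ``a priori'' estimates, and geometric applications, Geom. Funct. Anal. {\bf 13} (2003).

\bibitem[Ro]{Ro} A. Ros, The Gauss map of minimal surfaces, in: Differential Geometry, Valencia 2001, World Scientific, 2002.

\bibitem[Ru]{Ru} M. Ru, On the Gauss map of minimal surfaces immersed in $\R^n$, J. Differential Geom. {\bf 34} (1991).

\bibitem[RS]{RS} M. Ru and S. Sogome, Non-integrated defect relation for meromorphic maps of complete K\"ahler manifolds into $\PP^n(\C)$ intersecting hypersurfaces, Trans. Amer. Math. Soc. {\bf 364} (2012).

\bibitem[Sa]{Sa} L. Saloff-Coste, Uniformly elliptic operators on Riemannian manifolds, J. Differential Geom. {\bf 36} (1992).

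\bibitem[Vi]{Vi} A. Vitter, The lemma of the logarithmic derivative in several complex variables, Duke Math. J. {\bf 44} (1977).

\bibitem[Xa]{Xa} F. Xavier, The Gauss map of a complete non-flat minimal surface cannot omit 7 points of the sphere, Ann. of Math. {\bf 113} (1981).

\end{thebibliography}

\end{document}
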